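\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title{A deletion proof of the Brown--Erd\H{o}s--S\'os Conjecture for large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keevash and Long proved that if $r$ is large in terms of $\eps$, then every sufficiently large linear $r$-graph of linear density at least $\eps$ has $k$ edges on at most $(r-2)k+3$ vertices. We prove this by averaging twice. One average finds an edge that meets many others, as in a recent proof of Gishboliner and Solymosi. The other shows that these neighbours can be discarded one at a time until $k-1$ suitable ones remain. The proof uses no removal lemma, no connected components and no case distinction.
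\end{abstract}

\section{Introduction}

A set of $k$ edges of an $r$-uniform hypergraph, or \emph{$r$-graph}, is called an \emph{$(s,k)$-configuration} if its union has at most $s$ vertices. The following problem goes back to Brown, Erd\H{o}s and S\'os~\cite{BES}.

\begin{conjecture}[Brown--Erd\H{o}s--S\'os]\label{conj}
Fix $r>t\ge 2$ and $k\ge 3$. The largest number of edges in an $n$-vertex $r$-graph without an $((r-t)k+t+1,k)$-configuration is $o(n^t)$.
\end{conjecture}

Standard reductions allow one to take $t=2$ and to assume that the $r$-graph is \emph{linear}, that is, each pair of vertices lies in at most one edge. The proportion of pairs covered by a linear $r$-graph $G$ on $n$ vertices is its \emph{linear density} $d_{\lin}(G)=e(G)\binom r2/\binom n2$. In these terms, the conjecture says that any fixed positive linear density forces an $((r-2)k+3,k)$-configuration once $n$ is large.

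For $k=3$ this is a theorem of Ruzsa and Szemer\'edi~\cite{RS} when $r=3$, and of Erd\H{o}s, Frankl and R\"odl~\cite{EFR} in general. For $k\ge4$ it is open; see~\cite{CGLS} for an approximate version. Shapira and Tyomkyn~\cite{ST} proved a Ramsey version for large $r$, and Keevash and Long~\cite{KL} strengthened it to the following density theorem, which is the subject of this note.

\begin{theorem}[Keevash--Long]\label{main}
Given $\eps>0$, there is $r_0=r_0(\eps)$ with the following property. For all $r\ge r_0$ and $k\ge3$ there is $n_0=n_0(r,k)$ such that every linear $r$-graph $G$ with $n\ge n_0$ vertices and $d_{\lin}(G)\ge\eps$ contains an $((r-2)k+3,k)$-configuration.
\end{theorem}

The original proof applies the triangle removal lemma and then studies the components of the bow-tie graph of~\cite{ST}. Santos and Tyomkyn~\cite{SaT} also used this graph, to treat triple systems of linear density above $4/5$. The simplest earlier proof of Theorem~\ref{main} that we know, and the closest to ours, is due to Gishboliner and Solymosi~\cite{GS}. They use the Cauchy--Schwarz inequality to find an edge $e_0$ that meets many edges $f$, and pass to the sets $f\sm e_0$. We take both of these steps from them. Their main work is a Component Lemma, which splits the hypergraph formed by these sets into components, sorts the components by density, takes an initial run of them, and finishes with a connected part of the next one. Further estimates in that lemma give a constant that depends on $k$.

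Both earlier proofs build the configuration up from connected pieces, and so must provide for a piece that runs out too early. We work downwards instead. The edge $e_0$ and \emph{all} its neighbours already form an $((r-2)K+3,K)$-configuration for some large $K$, simply because $G$ has only $n$ vertices. A one-line average shows that some neighbour can always be deleted without losing this property, so we delete until $K=k$. This step (Lemma~\ref{delete}) is our contribution, and it replaces the whole component analysis.

Section~\ref{sec:proof} proves Theorem~\ref{main} from first principles, with $r_0=\lceil 2/\eps\rceil+2$ and $n_0=r(r+k)$. Section~\ref{sec:remarks}, which is not needed for the theorem, removes the linearity assumption and recovers the constant of~\cite{GS}.

\section{Proof}\label{sec:proof}

We first prove the deletion step, which is a statement about arbitrary finite sets. We then apply it to the neighbours of an edge, and finally choose the edge.

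\subsection{Overlap}

Let $\cF$ be a finite family of finite sets, with repetitions allowed, and let $\mu(x)$ be the number of members containing $x$. The \emph{overlap} of $\cF$ is
\[
\omega(\cF)=\sum_{A\in\cF}|A|-\Big|\bigcup\cF\Big|=\sum_{x\in\bigcup\cF}(\mu(x)-1).
\]
We call $\cF$ \emph{compact} if $\omega(\cF)\ge|\cF|-1$.

\begin{lemma}\label{delete}
A compact family $\cF$ of $m\ge2$ sets has a member whose deletion leaves a compact family.
\end{lemma}

\begin{proof}
Deleting $A$ lowers the overlap by the number of $x\in A$ with $\mu(x)\ge2$. Summed over all $A\in\cF$, these losses come to $\sum_{x:\,\mu(x)\ge2}\mu(x)\le 2\omega(\cF)$. Hence some deletion leaves overlap at least
\[
\Big(1-\frac2m\Big)\omega(\cF)\ge\frac{(m-2)(m-1)}{m}>m-3.
\]
The overlap is an integer, so it is at least $m-2$.
\end{proof}

\subsection{The neighbours of an edge}

\begin{lemma}\label{local}
Let $r,k\ge3$, and let $e_0$ be an edge of an $r$-graph $G$ on $n$ vertices. Suppose that $m\ge\max\{k-1,\,n/(r-2)\}$ edges meet $e_0$ in exactly one vertex. Then $G$ contains an $((r-2)k+3,k)$-configuration.
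\end{lemma}

\begin{proof}
The $m$ sets $f\sm e_0$ given by these edges $f$ have size $r-1$, so their overlap is at least $(r-1)m-n\ge m$. They therefore form a compact family. Apply Lemma~\ref{delete} repeatedly until $k-1$ sets remain. These have overlap at least $k-2$, so the corresponding edges and $e_0$ together span at most
\[
r+(r-1)(k-1)-(k-2)=(r-2)k+3
\]
vertices.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r\ge 2/\eps+2$ and $n\ge r(r+k)$, and write $d(v)$ for the degree of $v$ in $G$. We have $e(G)\ge\eps\binom n2/\binom r2\ge\eps n^2/r^2$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
\frac1{e(G)}\sum_{f\in E(G)}\sum_{v\in f}d(v)=\frac1{e(G)}\sum_{v}d(v)^2\ge\frac{r^2e(G)}{n},
\end{equation}
so some edge $e_0$ has $\sum_{v\in e_0}d(v)\ge\eps n$. By linearity, the number of edges meeting $e_0$ in exactly one vertex is
\[
\sum_{v\in e_0}(d(v)-1)\ge\eps n-r\ge\frac{2n}{r-2}-r\ge\frac{n}{r-2}\ge k,
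\]
where the last two inequalities hold because $n/(r-2)\ge r+k$. Lemma~\ref{local} now gives the configuration.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Keevash and Long also extend their theorem to $r$-graphs in which any two edges share fewer than $t$ vertices. Since Lemma~\ref{local} does not assume linearity, we obtain such an extension with no condition on intersections, in the setting of Conjecture~\ref{conj} itself. The main term does not depend on $k$.

\begin{theorem}\label{general}
Fix $r>t\ge2$ and $k\ge3$. If an $n$-vertex $r$-graph $G$ has no $((r-t)k+t+1,k)$-configuration, then
\[
e(G)\binom rt\Big/\binom nt\le\frac{r-t+1}{(r-t)(r-t+2)}+O_{r,k}(1/n).
\]
\end{theorem}

\begin{proof}
Suppose first that $t=2$ and $e(G)>0$. By~\eqref{cs}, some edge $e_0$ has degree sum at least $r^2e(G)/n$. At most $k-2$ other edges meet $e_0$ in two or more vertices, since $k-1$ of them together with $e_0$ would span at most $(r-2)k+2$ vertices. By Lemma~\ref{local}, fewer than $n/(r-2)+k$ edges meet $e_0$ in exactly one vertex. Thus $r^2e(G)/n\le n/(r-2)+k+r(k-1)$, which gives the bound.

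For general $t$, the link $G(T)=\{f\sm T: T\subseteq f\in E(G)\}$ of a set $T$ of $t-2$ vertices is an $(r-t+2)$-graph with no $((r-t)k+3,k)$-configuration. The average over $T$ of $e(G(T))\binom{r-t+2}{2}/\binom{n-t+2}{2}$ equals $e(G)\binom rt/\binom nt$, so the result follows from the case $t=2$.
\end{proof}

Gishboliner and Solymosi obtain the constant $\alpha=(k-2)/((r-2)(k-2)+1)$ where Lemma~\ref{local} has $1/(r-2)$. This refinement takes one more induction. We claim that if $\omega(\cF)\le|\cF|-1$ and every compact subfamily of $\cF$ has at most $s$ members, then $\omega(\cF)\le(1-1/s)|\cF|$. If $\cF$ is compact, this holds because $|\cF|\le s$. Otherwise, split $\cF$ into a maximal compact subfamily $\cS$ and the remainder $\cR$, both non-empty. Adding $A\in\cR$ to $\cS$ raises the overlap by $|A\cap\bigcup\cS|$, so maximality forces $\omega(\cS)=|\cS|-1$ and $A\cap\bigcup\cS=\emptyset$. Hence $\omega(\cF)=\omega(\cS)+\omega(\cR)$, and $\omega(\cR)\le|\cR|-1$ as $\cF$ is not compact. Induction applied to $\cS$ and $\cR$ proves the claim.

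Now let $\cF$ consist of the $m\ge k-1$ sets $f\sm e_0$, and suppose that $G$ has no $((r-2)k+3,k)$-configuration. By the proof of Lemma~\ref{local}, compact subfamilies of $\cF$ have at most $k-2$ members; in particular $\cF$ is not compact. The claim gives $(r-1)m-n<\omega(\cF)\le(1-\frac1{k-2})m$, that is, $m<\alpha n$. So Lemma~\ref{local} remains true with $\alpha n$ in place of $n/(r-2)$.

The extremal question behind these estimates, on the number of $q$-sets needed to force $\ell$ of them on at most $(q-1)\ell+1$ points, is not new. It was treated by Erd\H{o}s~\cite{E64} for graphs and by Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP} in general. Shangguan~\cite{Sh} used the answer to bound the number of edges attached to a fixed configuration in a related problem. Averaging over single deletions is also a classical device, familiar from Katona, Nemetz and Simonovits~\cite{KNS}. When every element lies in at most two sets, Lemma~\ref{delete} is the fact that a multigraph with $m$ vertices and at least $m-1$ edges keeps at least $m-2$ edges after a vertex of minimum degree is removed.

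Finally, counting the neighbours of one edge cannot settle Conjecture~\ref{conj}. Attach $\lfloor(n-r)/(r-1)\rfloor$ edges to $e_0$, each meeting it in one vertex and pairwise disjoint outside it. Any $k$ edges of the resulting linear $r$-graph span at least $(r-1)k+1>(r-2)k+3$ vertices. The threshold in Lemma~\ref{local} therefore has the right order $n/r$, and linear densities much smaller than $1/r$ call for a different idea.

\end{document}
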